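\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}[theorem]{Step}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The gaps in the real genus spectrum of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real genus of a finite group is the least algebraic genus of a compact bordered surface on which it acts. We prove that infinitely many positive integers are not the real genus of any group, although almost all positive integers are. More precisely, the number of exceptions up to $x$ is $x/(\log x)^{1+o(1)}$. The groups realizing almost all even values are quotients of one space group by normal translation subgroups.
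\end{abstract}

\maketitle

\section{Introduction}
Throughout, surfaces are compact, connected and not necessarily orientable, and actions on them are smooth and faithful. The dihedral group of order $2n$ is denoted by $D_n$.

\begin{definition}
The {\it algebraic genus} of a surface $X$ with nonempty boundary is $1-\chi(X)$, the rank of $\pi_1(X)$. The {\it real genus} $\rho(G)$ of a finite group $G$ is the least algebraic genus of such a surface with a $G$-action. A positive integer is a {\it gap} if it is not the real genus of any finite group.
\end{definition}

For bordered surfaces of algebraic genus $g>1$, the analogue of the Hurwitz bound is $|G|\leq 12(g-1)$ \cite{M1}. So only finitely many groups have a given real genus $g>1$, and one can ask whether there is any. The problem of determining the values of $\rho$ goes back to May \cite{M2}. He showed that $2$ is a gap, and that the dicyclic group of order $4n$ has real genus $2n+1$ for $n\geq4$.

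The even values are harder. The numbers $12$ and $24$ are gaps \cite{Mo,M4}, and we understand that Conder has found the gap $72$ by computer. In the other direction, May proved that the values of $\rho$ have lower density greater than $5/6$ \cite{M3}. To our knowledge, it has remained open whether there are infinitely many gaps, and also whether they have density zero. We answer both questions.

\begin{theorem}\label{thm:count}
Let $E(x)$ be the number of gaps up to $x$. There is $c_0>0$ such that, for every $\varepsilon>0$ and all sufficiently large $x$,
\[c_0\,\frac{x}{\log x}\leq E(x)\leq\frac{x}{(\log x)^{1-\varepsilon}}.\]
\end{theorem}

For instance, $84$, $108$, $132$, $168$, $192$ and $228$ are gaps. The lower bound comes from Theorem \ref{thm:prime}, which restricts the real genera $p+1$ with $p$ prime. The upper bound comes from the formula in Proposition \ref{pro:family}.

\begin{corollary}
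There are infinitely many gaps, and the set of real genera of finite groups has natural density $1$.
\end{corollary}

Our argument resembles the scheme by which Wang and Zimmermann \cite{WZ} classify the actions of order $12(g-1)$ on surfaces in the 3-torus. They first list the quotient orbifolds. They then run through the normal translation subgroups of a space group, and decide by a generation criterion which of them give connected surfaces. For the real genus, the orbifold must moreover have the largest possible Euler characteristic. Our two steps are the following.

\begin{step}\label{ste:list}
Describe the quotient orbifolds of actions on bordered surfaces, in a form which allows one to compare their Euler characteristics.
\end{step}

\begin{step}\label{ste:find}
For a group with a large normal subgroup of translations, decide which of these orbifolds have a connected covering with that group, and find the best one.
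\end{step}

The use of a prime Euler characteristic to control Sylow subgroups is borrowed from the theory of regular maps \cite{BNS,CPS}. The homological argument in Theorem \ref{thm:prime} is adapted from \cite{BJ}. The corresponding spectrum problem for closed orientable surfaces is studied in \cite{CT}.

Section \ref{sec:list} carries out Step \ref{ste:list}. Step \ref{ste:find} occupies Sections \ref{sec:space} and \ref{sec:prime}. Theorem \ref{thm:count} is proved in Section \ref{sec:count}, and Section \ref{sec:example} works out some small genera.

\section{List the orbifolds}\label{sec:list}
We restate the usual description by signatures (see \cite{BEGG}) in terms of generators of a nontrivial finite group $G$.

\begin{definition}
A {\it block} in $G$ is one of the following.
\begin{itemize}
\item A {\it cone} is an element of order $a\geq3$. Its weight is $1-\frac1a$.
\item A {\it chain} is a sequence of involutions $\sigma_0,\ldots,\sigma_s$ with $s\geq0$. The pair $(\sigma_{i-1},\sigma_i)$ is a {\it corner}. Its order is the order $n_i$ of $\sigma_{i-1}\sigma_i$, and its weight is $\frac12-\frac1{2n_i}$. The weight of the chain is $\frac12$ plus the weights of its corners.
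\item A {\it loop} is such a sequence together with an element $e$ satisfying $e\sigma_0e^{-1}=\sigma_s$. Its weight is $1$ plus the weights of its corners.
\end{itemize}
A {\it system} is a finite list of blocks whose elements generate $G$. Its weight is the sum of the weights of the blocks. A system of least weight is {\it minimal}, and this weight is denoted by $w(G)$.
\end{definition}

A corner of order $1$ has weight $0$, and we always remove it by deleting the repeated involution. Any single element of order $a\geq2$ is a block of weight $1-\frac1a$.

\begin{lemma}\label{lem:weight}
We have $\rho(G)=1+|G|(w(G)-1)$. A minimal system contains at most one chain.
\end{lemma}

\begin{proof}
To a cone, a chain and a loop we associate, respectively, a disk with one cone point, a disk with one mirror arc, and an annulus with one mirror circle. The mirrors carry the given corners. In each case the weight is $1-\chi$, where $\chi$ is the orbifold Euler characteristic. Given a system of weight $w$, let $\mathcal O$ be the boundary connected sum of these pieces. Then $\chi(\mathcal O)=1-w$, and the system defines an epimorphism $\pi_1(\mathcal O)\to G$ which is injective on the local groups. The corresponding covering is a connected bordered surface of algebraic genus $1+|G|(w-1)$.

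Conversely, let $G$ act on a bordered surface $X$. Join each cone point and each mirror circle of $X/G$ to $\partial X/G$, using disjoint arcs. Cut off regular neighborhoods of the resulting sets and of the mirror arcs. This gives pieces as above, together with a disk with bands. Each band contributes one generator of $G$ and adds $1$ to $1-\chi(X/G)$. Regard this generator as a block, or omit it if it is trivial. We get a system of weight at most $1-\chi(X/G)$.

Finally, concatenating two chains replaces a summand $\frac12$ by the weight of a corner, which is smaller.
\end{proof}

The {\it local groups} of a list of blocks are the groups generated by one cone, by one involution $\sigma_i$, or by one corner. The list is {\it full} if the least common multiple of their orders is $|G|$. By Lagrange's theorem, a full list generates $G$.

\begin{lemma}\label{lem:full}
If $\rho(G)-1$ is coprime to $|G|$, then every minimal system is full. Hence the Sylow subgroups of odd order are cyclic, and the Sylow $2$-subgroups are cyclic or dihedral (possibly $D_2$).
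\end{lemma}

\begin{proof}
Let $\lambda$ be the least common multiple above. Then $\lambda w(G)$ is an integer, so $|G|/\lambda$ divides $\rho(G)-1$. Thus $\lambda=|G|$, and for each prime some local group contains a Sylow subgroup.
\end{proof}

\section{Find the coverings from a space group}\label{sec:space}
Let $\Gamma$ be the space group $[\mathrm P222_1]$. It consists of the maps
\[(x_1,x_2,x_3)\mapsto(\epsilon_1x_1+u_1,\ \epsilon_2x_2+u_2,\ \epsilon_1\epsilon_2x_3+k)\]
with $u_1,u_2,k\in\Z$, $\epsilon_1=\pm1$ and $\epsilon_2=(-1)^k$. Such a map has {\it type} $0$, $1$, $2$ or $3$ according as $(\epsilon_1,\epsilon_2)$ is $(1,1)$, $(-1,1)$, $(1,-1)$ or $(-1,-1)$. The translation subgroup $T_0=\Z\times\Z\times2\Z$ has index $4$.

\begin{definition}
Let $f_0,f_1,f_2$ be odd positive integers, let $b\geq4$ be a power of $2$, and let $h=bf_0$. Put
\[G(f_1,f_2,h)=\Gamma/T,\qquad T=f_1\Z\times f_2\Z\times h\Z.\]
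\end{definition}

In this section $G$ is this group, of order $2f_1f_2h$. The three coordinates give epimorphisms from $G$ to $D_{f_1}$, $D_{f_2}$ and $D_h$. The involutions of $G$ are the central translation $z=(0,0,h/2)$ and the half-turns
\begin{align*}
\alpha(u,k)&:(x_1,x_2,x_3)\mapsto(u-x_1,x_2,k-x_3),\quad k\text{ even},\\
\beta(u,k)&:(x_1,x_2,x_3)\mapsto(x_1,u-x_2,k-x_3),\quad k\text{ odd},
\end{align*}
of types $1$ and $2$. We call $k$ the {\it height}.

An element of type $3$ has order $h/\gcd(h,k)$, which is a multiple of $b$. In particular a {\it mixed} corner, formed by half-turns of different types and heights $k,k'$, has order $h/\gcd(h,k-k')$. For two half-turns of the same type $i$, the corner has the order of $(u-u',k-k')$ in $\Z_{f_i}\times\Z_h$.

\begin{lemma}\label{lem:three}
A subgroup $H$ of $G$ which maps onto $D_{f_1}$, $D_{f_2}$ and $D_h$ equals $G$.
\end{lemma}

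\begin{proof}
Since $H$ maps onto $D_h$, it contains a Sylow $2$-subgroup. The odd part $U=\Z_{f_1}\times\Z_{f_2}\times\Z_{f_0}$ of $T_0/T$ is a normal $2$-complement of $G$. The group $H$ acts on its three factors by distinct sign characters, so $H\cap U$ is the product of its three projections. These are the odd parts of the three dihedral groups. Hence $U\leq H$.
\end{proof}

\begin{proposition}\label{pro:family}
Suppose that for $i=1,2$ the number $f_i$ has a prime factor $p_i>2b$ which does not divide $h$. Then
\[\rho(G(f_1,f_2,h))=1+f_1f_2\bigl(2(b-1)f_0-1\bigr).\]
\end{proposition}

\begin{proof}
Put $\delta=2-w(G)$ and $\delta_0=\frac1b+\frac1{2h}$. By Lemma \ref{lem:weight} we must show $\delta=\delta_0$. The chain
\[\alpha(0,0),\quad\beta(0,f_0),\quad\alpha(1,2f_0),\quad\beta(1,2f_0+1)\]
has corners of orders $b,b,h$, and it generates $G$ by Lemma \ref{lem:three}. So $\delta\geq\delta_0>\frac1b$. Now take a minimal system.

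The involution $z$ does not occur in a chain or among the $\sigma_i$ of a loop. Indeed, $z$ is trivial in $D_{f_i}$ and lies in the Frattini subgroup of $D_h$, so it is never needed as a generator. Deleting it from the end of a chain lowers the weight. Deleting it from the interior of a sequence replaces two corners of weight $\frac14$ by one of weight less than $\frac12$. In a loop with corners we can move $z$ to the interior by passing to $\sigma_1,\ldots,\sigma_s,e\sigma_1e^{-1}$. A loop consisting of $z$ and $e$ can be replaced by $e$.

Let $\Lambda_i=\Z_{p_i}$, with $G$ acting through the $i$-th coordinate. This action is transitive and its image is not cyclic. Elements of types $i$ and $3$ act as reflections, and the others act as translations. So half-turns of type $3-i$ act trivially. Two half-turns of type $i$ have the same fixed point unless $p_i$ divides the order of their product. We will also use the inequality
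\begin{equation}\label{eq:ineq}
\frac1{d_1}+\frac1{d_2}+\frac1{d_3}\leq2+\frac1{d_1d_2d_3}\qquad(d_1,d_2,d_3\geq1).
\end{equation}

(1) {\it There is a loop.} If its involutions have both types, it has two mixed corners, because $\sigma_0$ and $\sigma_s$ have the same type. Then $\delta\leq\frac1b$, which is false. So suppose they all have type $1$. The loop induces a cyclic group on $\Lambda_2$, so there is a second block, acting nontrivially on $\Lambda_2$. Since $w(G)<2$, there is no third block, and the second is a single element or a chain with one corner.

If $p_1$ divides the order of a corner of the loop, then $\delta\leq\frac1{2p_1}$, which is false. So the loop, including $e$, fixes a point of $\Lambda_1$. Thus the second block acts nontrivially on both $\Lambda_1$ and $\Lambda_2$. It is therefore a mixed corner, an element of type $3$, or an element of order divisible by $p_1$ or $p_2$. Again $\delta\leq\frac1b$. So there are no loops.

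(2) {\it There is no corner.} The system consists of two elements, or of three elements of orders $2,3,a$ with $a\leq5$. In the latter case the first two act trivially on one of the $\Lambda_i$, which is impossible. So there are two elements, and they have distinct nonzero types. One of type $i\in\{1,2\}$ must act nontrivially on $\Lambda_{3-i}$, so its order exceeds $4b$. One of type $3$ must generate the rotations of $D_h$, so its order is $h$. Hence $\delta\leq\frac1h+\frac1{2b}\leq\delta_0$.

In the remaining cases there is a chain with a corner. There is at most one cone, since $\frac34+\frac43>2$.

(3) {\it There is a cone $\theta$, of order $a$.} The chain acts nontrivially on both $\Lambda_i$, so it has a mixed corner, of order $n$ say. Let $\xi$ be the total weight of the other corners. Then $\delta=\frac1{2n}+\frac1a-\xi$, so $\frac1a-\xi>\frac1{2b}$. Thus $a<2b$ and $\xi<\frac13$. There is at most one other corner, and it has order $2$. So the chain fixes a point of each $\Lambda_i$, and $\theta$ must move both points. Since $a<p_i$, it has type $3$. Then $a\geq4$ and $\xi=0$.

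Write $a=bd$ and $n=bd'$. Since $D_h$ is generated, $dd'\geq f_0$. By \eqref{eq:ineq},
\[\delta=\frac1{2b}\Bigl(\frac2d+\frac1{d'}\Bigr)\leq\delta_0.\]

(4) {\it The system is one chain.} The half-turns of type $i$ have no common fixed point on $\Lambda_i$. So if they are consecutive in the chain, one of the corners between them has order divisible by $p_i$. This applies to both types if there is one mixed corner, and to one type if there are two. In all cases we find three corners, each of order divisible by $b$, $p_1$ or $p_2$. A fourth corner would give $\delta\leq\frac3{2b}-\frac14<\frac1b$. So there are exactly three, of orders $n_1,n_2,n_3$.

Put $d_j=\gcd(n_j,f_0)$. Then $n_j\geq bd_j$, because $b,p_1,p_2$ are coprime to $f_0$. Since $D_h$ is generated, $d_1d_2d_3\geq f_0$. Now \eqref{eq:ineq} gives $\delta=\sum\frac1{2n_j}\leq\delta_0$.
\end{proof}

\section{Find the coverings of genus $p+1$}\label{sec:prime}
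An integer is {\it powerful} if it is divisible by the square of each of its prime factors.

\begin{definition}
An integer $g$ has {\it form} (A) or (B) if, respectively:
\begin{itemize}
\item[(A)] $g=(n-1)(m-1)$, where $n\geq3$ is odd and $m$ has a powerful divisor $m^*>n$ all of whose prime factors divide $\varphi(n)$;
\item[(B)] $g-1=(2f_1f_2-f_1-f_2)h-f_1f_2$, where $3\leq f_1<f_2$ are odd and $h$ is divisible by a power $b>f_2$ of $2$.
\end{itemize}
Here $m$ and $h$ are positive, and $\varphi$ is Euler's function.
\end{definition}

We first recall the structure of the groups in Lemma \ref{lem:full}, which goes back to Zassenhaus and Suzuki. Let $O$ be the largest normal subgroup of odd order in $G$. If the Sylow $2$-subgroups are dihedral, the Gorenstein--Walter theorem \cite{GW} says that $G/O$ is a $2$-group, or $A_7$, or lies between $\mathrm{PSL}_2(q)$ and $\mathrm{P\Gamma L}_2(q)$ with $q$ odd. We also use the following facts from \cite[Chapter 5]{Is}.
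\begin{itemize}
\item A cyclic Sylow $2$-subgroup has a normal complement.
\item If all Sylow subgroups of $H$ are cyclic, then $H'$ and $H/H'$ are cyclic.
\item A prime whose Sylow subgroup in $H$ is cyclic divides at most one of $|H'|$ and $|H/H'|$, and does not divide $|Z(H)\cap H'|$.
\end{itemize}

\begin{lemma}\label{lem:structure}
Let $G$ have Sylow subgroups as in Lemma \ref{lem:full}. Then $G$ has a normal subgroup $L$ of order coprime to $|O|$ such that one of the following holds:
\begin{itemize}
\item $L=1$, and $G/O$ is a $2$-group;
\item $L\cong D_2$, and $G/O$ is $A_4$ or $S_4$;
\item $L\cong\mathrm{PSL}_2(q)$ with $q\geq5$ prime, and $G/O$ is $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$.
\end{itemize}
Moreover $G/L=F\rtimes K$ with $K=C\times S$. Here $F$ and $C$ are cyclic of coprime odd orders, $S$ is a $2$-group, and $K$ acts nontrivially on each nontrivial Sylow subgroup $F_r$ of $F$. If $L\neq1$, then $|S|\leq2$.
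\end{lemma}

\begin{proof}
Since the odd Sylow subgroups are cyclic, only the listed groups $G/O$ can occur. If $G/O$ is not a $2$-group, let $L$ be generated by the $2$-elements of $G'$. These centralize the cyclic groups $O'$ and $O/O'$, hence they centralize $O$. As $L/L'$ is a $2$-group, $L\cap O\leq Z(L)\cap L'$, and so $L\cap O=1$. This identifies $L$. The odd Sylow subgroups of $L\times O$ are cyclic, so $|L|$ and $|O|$ are coprime.

In all cases $G/L$ has a normal $2$-complement with cyclic Sylow subgroups. So it is supersolvable, and its derived group is nilpotent. The odd part $F$ of the derived group is a cyclic normal Hall subgroup, and no $F_r$ is central. A complement $K$ of $F$ has a normal $2$-complement $C$, and $K'$ is a $2$-group. Hence $C$ is central in $K$, and cyclic.
\end{proof}

We write $C=\langle\gamma\rangle$ and $c=|C|$. For each prime $r$ dividing $|F|$, the group $F\rtimes K$ acts by affine maps on the line $\Lambda_r=F/F^r\cong\Z_r$, with $F$ acting by translations. An element which does not centralize $F_r$ has exactly one fixed point on $\Lambda_r$, and its order is coprime to $r$. When we lift an element of $K$ to $F\rtimes K$, its translation parts on the different lines can be chosen independently.

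\begin{lemma}\label{lem:generate}
A subgroup of $F\rtimes K$ is the whole group if and only if it maps onto $K$ and fixes no point of any $\Lambda_r$. A subgroup of $G$ which maps onto $G/O$ and $G/L$ equals $G$. The group $G$ has two generators, so $w(G)<2$.
\end{lemma}

\begin{proof}
A subgroup mapping onto $K$ contains a conjugate of $K$, by the Schur--Zassenhaus theorem. If it is proper, it lies in a conjugate of some $F^rK$, which is a point stabilizer. The converse is clear. In the second statement, the index divides both $|O|$ and $|L|$.

Take two generators of $K$. On each $\Lambda_r$ one of them has a unique fixed point, and the other can be lifted so as to move it. So $G/L$ has two generators, and so has $G/O$. By Gasch\"utz's lemma \cite{Ga}, every generating pair of a quotient of a finite two-generator group lifts to a generating pair. Lift a generating pair of $G/LO$ to both $G/O$ and $G/L$. Since $G$ is the fibre product of these groups over $G/LO$, we obtain two generators of $G$.
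\end{proof}

Until Proposition \ref{pro:coprime} we assume that $g=\rho(G)$ is a positive multiple of $12$ and that $g-1$ is coprime to $|G|$. In particular $G$ is neither cyclic nor dihedral, since these groups act on a disk. Fix a minimal system; it is full. If the Sylow $2$-subgroups are not cyclic, fix a corner whose local group contains one, and call it the {\it main corner}. Its order is even.

\begin{lemma}\label{lem:cone}
If the system has a corner, then it has at most one cone. The order of this cone is divisible by $c$, and $c=1$ if there is no cone. Moreover $S$ acts nontrivially on every $F_r$.
\end{lemma}

\begin{proof}
The first statement follows from $\frac34+\frac43>2$. The second follows from fullness, since involutions map trivially to $C$. If a Sylow $r$-subgroup lies in the group of a corner, then an involution inverts $F_r$. Otherwise it lies in the group of the cone. Then $C$ centralizes $F_r$, so $S$ does not.
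\end{proof}

\begin{lemma}\label{lem:L}
The subgroup $L$ is trivial.
\end{lemma}

\begin{proof}
(1) Suppose $L\cong D_2$. If $S=1$, then $F=1$ by Lemma \ref{lem:cone}. The cone and one involution then generate $G$, with smaller weight.

So $|S|=2$ and $G/O=S_4$, and the generator $s$ of $S$ inverts $F$. Suitable lifts of $s$ and $s\gamma$, of orders $2$ and $2c$, generate $G/L$. Their images in $G/LO=S_3$ are distinct transpositions. Lift these to a transposition and a $4$-cycle of $S_4$. We get generators of $G$ of orders $2$ and $4c$, so $w(G)\leq\frac32-\frac1{4c}$.

The order of the main corner is divisible by $4$. Since $\frac78+\frac23>\frac32$, there is no cone. Thus $c=1$ and $w(G)\leq\frac54$. As $S_4$ is not dihedral, a second corner has order divisible by $3$. This leaves only a chain with two corners, of orders $4$ and $3$. Then $|G|=24$ and $g=6$, a contradiction.

(2) Suppose $L\cong\mathrm{PSL}_2(q)$. Let $q'$ be a prime dividing the odd one of the numbers $(q\pm1)/2$. No element of $L$ has order divisible by two of $2,q,q'$. The elements of order $q$ or $q'$ lie in $L$. So does the rotation of order $2$ at the main corner: if $G\neq LO$, it is the square of a $2$-element. Hence, besides the main corner, there are two different cones or corners, of orders divisible by $q$ and $q'$ respectively.

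If $c>1$, the order of the cone has a prime factor at least $5$ which does not divide $|L|$. The weight is then at least one of
\[\tfrac12+\tfrac14+\tfrac13+\tfrac25+\tfrac23,\qquad\tfrac12+\tfrac14+\tfrac13+\tfrac{14}{15}.\]
Both exceed $2$. So $c=1$.

Now $G$ is generated by three involutions. If $S=1$, then $G=L$ has generators of orders $2$ and $3$, and we take the conjugates of the first by the powers of the second. If $|S|=2$, then $G/L=D_{|F|}$. The maximal subgroup $D_{q+1}$ of $\mathrm{PGL}_2(q)$ is generated by two involutions, exactly one of which lies outside $\mathrm{PSL}_2(q)$. Add an involution lying outside both $D_{q+1}$ and $\mathrm{PSL}_2(q)$. Pair the two outer involutions with generating reflections of $G/L$, pair the inner one with $1$, and apply Lemma \ref{lem:generate}.

Hence $w(G)<\frac32$. This leaves only a chain with three corners, of orders $2$, $3$ and $5$. Then $|G|=60$ and $g=30$, a contradiction.
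\end{proof}

\begin{lemma}\label{lem:cyclic}
If $S$ is cyclic, then $g$ has form {\rm (A)}.
\end{lemma}

\begin{proof}
Suppose first that there is a corner. The orders of all corners are odd and divide $|F|$; let $n$ be their least common multiple. If there were no cone, $G$ would be dihedral by Lemma \ref{lem:cone}. So let $a$ be the order of the cone. If $a$ is even, the cone and an element of order $n$ form a full system of smaller weight. If $a$ is odd, then $S=\langle s\rangle$ has order $2$ and inverts $F$. So $s$ and a lift of $s\gamma$ generate $G$, and $w(G)<\frac32=\frac56+\frac23$. This is again a contradiction.

So there is no corner. A loop then generates an abelian, hence cyclic, subgroup and could be replaced by one element. Thus the system consists of two elements, or of three elements of orders $2,3,a$ with $3\leq a\leq5$. In the latter case one element can be omitted if $a\leq4$, and $g=30$ if $a=5$.

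So the system is a pair $\theta_1,\theta_2$, of orders $a_1,a_2$. These are coprime. Otherwise we could remove a common prime from one of them, by taking a power, and keep the system full. Write $a_i=n_im_i$ with $n_1n_2=|F|$ and $m_1m_2=|K|$. The subgroup of $K$ of order $m_i$ centralizes the subgroup of $F$ of order $n_i$. Hence
\[G=(\Z_{n_1}\rtimes\Z_{m_2})\times(\Z_{n_2}\rtimes\Z_{m_1}).\]

Let $K_\ell$ be a Sylow $\ell$-subgroup of $\Z_{m_2}$ which acts nontrivially. Let $d_\ell$ be the product of the orders of those $F_r$ which it does not centralize. For these $r$ we have $\ell\mid r-1$, so $d_\ell>\ell$. Replace the first component of $\theta_1$ by a lift of a generator of $K_\ell$ which moves the fixed point of $\theta_2$ on each $\Lambda_r$ with $r\mid n_1$. The new pair generates $G$, and the new element has order dividing $a_1|K_\ell|/d_\ell$. By minimality and coprimality, $|K_\ell|>d_\ell>\ell$.

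So if $n_1>1$, the product $m^*$ of these numbers $|K_\ell|$ is a powerful divisor of $m_2$. It exceeds $n_1$, and its prime factors divide $\varphi(n_1)$. In particular $m_2>n_1$ unless the first direct factor is trivial. Likewise $m_1>n_2$ unless the second is trivial.

Comparison with the pair formed by generators of $F$ and $K$ gives $n_1n_2+m_1m_2\leq a_1+a_2$, that is, $(m_2-n_1)(m_1-n_2)\leq0$. So one direct factor, say the second, is trivial. Then $g=(n_1-1)(m_2-1)$ has form (A).
\end{proof}

\begin{lemma}\label{lem:dihedral}
If $S$ is not cyclic, then $g$ has form {\rm (A)} or {\rm (B)}.
\end{lemma}

\begin{proof}
Let $S=D_b$, and let $s_1,s_2\in S$ be the images of the involutions of the main corner. By Lemma \ref{lem:cone}, $F=\Z_{f_0}\times\Z_{f_1}\times\Z_{f_2}$, where both $s_i$ invert $\Z_{f_0}$, and $s_i$ inverts $\Z_{f_i}$ and centralizes $\Z_{f_{3-i}}$. The order of the main corner is divisible by $b$ and coprime to $cf_1f_2$.

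(1) {\it There is no cone.} Suppose there is one, of order $a$. Let $\xi$ be the total weight of the corners other than the main one. The chain $s_1,s_2$ and a suitable lift of $s_1\gamma$ generate $G$, and this lift has order dividing $2cf_2$. Comparing weights gives
\[\xi+\frac1{2cf_2}\leq\frac1a.\]
So the other corners have order $2$. By fullness $cf_1f_2$ divides $a$. Since $a\leq2cf_2$, we get $f_1=1$. Now $s_2$ inverts $F$, so $s_2$ and a lift of $s_1\gamma$ generate $G$, and $w(G)<\frac32$. The system must then be a cone of order $3$ and a chain with one corner of order $2$. This gives $|G|=12$ and $g=6$, a contradiction. Hence there is no cone, and $c=1$.

(2) {\it We have $b\geq4$.} If $b=2$, suitable involutions lifting $s_1,s_2,s_1s_2$ generate $G$, so $w(G)<\frac32$. A loop containing the main corner has a second corner, as $s_1$ and $s_2$ are not conjugate, and so has weight at least $\frac32$. Thus the system is one chain. It has two corners, or three corners with $\sum1/n_i>1$. The orders $2,3,5$ would give $g=30$. For the other triples, $F$ lies in the group of one corner. For two corners, the middle involution inverts $F$. In either case some involution inverts $F$.

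Therefore $G=D_f\times D_{f'}$ with $3\leq f<f'$ odd. Let $\tau_1,\tau_2$ and $\tau_1',\tau_2'$ be generating reflections of the factors. The chain $\tau_1',\tau_1,\tau_2\tau_2'$ generates $G$ and has weight $\frac54-\frac1{4f}$. So our chain has two corners, of orders $n_1\leq n_2$, with $\frac1{n_1}+\frac1{n_2}\geq\frac12+\frac1{2f}$. Then $n_1=2$ and $n_2\leq2f$, or $n_1=3$ and $n_2\leq5$. Both contradict $\mathrm{lcm}(n_1,n_2)=2ff'$.

(3) Now $G=G(f_1,f_2,h)$ with $h=bf_0$, and $f_0,f_1,f_2$ are pairwise coprime. Since $G$ is not dihedral, we may assume $f_1>1$. Consider a factorization $f_0=d_0d_1d_2$ into pairwise coprime factors, with $d_2=1$ if $f_2=1$. We form two chains of half-turns, in which the two half-turns of each type have $u=0$ and $u=1$:
\[\begin{array}{c|c|c}
\text{types}&\text{differences of heights}&\text{orders of corners}\\ \hline
1,1,2,2&h/d_1,\ f_0/d_0,\ h/d_2&f_1d_1,\ bd_0,\ f_2d_2\\
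1,2,2,1&f_0/d_0,\ h/d_2,\ f_0/d_1&bd_0,\ f_2d_2,\ bd_1
\end{array}\]
Both generate $G$ by Lemma \ref{lem:three}. The first has weight
\[W(d_0,d_1,d_2)=2-\frac1{2bd_0}-\frac1{2f_1d_1}-\frac1{2f_2d_2}.\]
Let $\kappa$ be the number of $i\in\{1,2\}$ with $f_i>1$. Then
\[w(G)\leq W(1,f_0,1)<1-\frac1{2b}+\frac\kappa2.\]

For each such $i$, the minimal system has a corner whose order shares a prime with $f_i$, and both its involutions have type $i$. These corners weigh at least $\frac13$ if $\kappa=1$, and at least $\frac13+\frac25$ if $\kappa=2$. The main corner weighs at least $\frac12-\frac1{2b}$. Beyond these $\kappa+1$ corners and one summand $\frac12$, less than $\frac13$ is left. So any further corner has order $2$.

By fullness, there is a factorization of $f_0$ as above such that the orders of our $\kappa+1$ corners are divisible by $bd_0$ and by the numbers $f_id_i$, respectively. For this factorization $w(G)=W(d_0,d_1,d_2)$. Comparison with the second chain gives $f_1<b$. By symmetry $f_2<b$ as well. Moving a factor $d_i>1$ into $d_0$ would now decrease $W$, so $d_0=f_0$. Lemma \ref{lem:weight} gives
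\[g-1=(2f_1f_2-f_1-f_2)h-f_1f_2.\]
If $f_2>1$, this is form (B), after ordering $f_1$ and $f_2$. If $f_2=1$, then $g=(f_1-1)(h-1)$ has form (A) with $m^*=b$.
\end{proof}

The last three lemmas prove the following.

\begin{proposition}\label{pro:coprime}
If $g=\rho(G)$ is a positive multiple of $12$ and $g-1$ is coprime to $|G|$, then $g$ has form {\rm (A)} or {\rm (B)}.
\end{proposition}

\begin{theorem}\label{thm:prime}
Let $p>11$ be a prime with $p\equiv11\pmod{12}$. If $p+1$ has neither form {\rm (A)} nor form {\rm (B)}, then it is a gap.
\end{theorem}

\begin{proof}
Suppose $\rho(G)=p+1$, and let $G$ act on a bordered surface $X$ with $\chi(X)=-p$. By Proposition \ref{pro:coprime}, $p$ divides $|G|$. Since $|G|\leq12p$, there is a normal Sylow subgroup $\Z_p$. Let it have $k$ fixed points, and put $Y=X/\Z_p$. Then $-p=p\chi(Y)-(p-1)k$, so $p\mid k$. As $\chi(Y)\leq1$, we get $k=0$ and $\chi(Y)=-1$.

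The group $H=G/\Z_p$ acts on $Y$. Let $H_0$ be the kernel of its action on $H_1(Y)=\Z^2$. The surface underlying $Y/H_0$ has first Betti number $2$. So the orbifold Euler characteristic $-1/|H_0|$ is at most $-1$, and $H_0=1$. Thus $H\leq\mathrm{GL}_2(\Z)$.

The covering $X\to Y$ gives an $H$-equivariant epimorphism $\Z^2\to\Z_p$. So every element of $H$ has an eigenvalue modulo $p$. Since $p\equiv11\pmod{12}$, this excludes the orders $3$, $4$ and $6$. Hence $H$ embeds in $D_2$, and $G$ embeds in $D_p\times D_2\cong D_{2p}\times\Z_2$. This group acts on an annulus, so $\rho(G)\leq1$, a contradiction.
\end{proof}

\section{Count the gaps}\label{sec:count}
We use the prime number theorem and Mertens' theorem for a fixed modulus, and two further estimates (see \cite[Chapters 2 and 3]{MV}). By the Brun--Titchmarsh inequality, a residue class modulo $Q\leq\sqrt x$ contains $O(x/(\varphi(Q)\log x))$ primes up to $x$. For a multiplicative function $\psi$ with $0\leq\psi\leq1$,
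\begin{equation}\label{eq:mean}
\sum_{N\leq x}\psi(N)\ll\frac{x}{\log x}\exp\Bigl(\sum_{p\leq x}\frac{\psi(p)}p\Bigr).
\end{equation}

\begin{proposition}\label{pro:lower}
The primes $p$ for which $p+1$ is a gap have positive lower density among all primes.
\end{proposition}

\begin{proof}
The numbers $g-1$ with $g$ of form (A) or (B) lie in progressions $\{Qk-B:k\geq1\}$. There is one for each pair $(n,m^*)$, with
\[Q=(n-1)m^*,\quad B=n,\]
and one for each triple $(f_1,f_2,b)$, with
\[Q=Ab,\quad A=2f_1f_2-f_1-f_2,\quad B=f_1f_2.\]
In both cases $B\leq Q/2$, so a progression has at most $2x/Q$ terms up to $x$. There are $O(\sqrt t)$ powerful numbers up to $t$, and $A\geq f_1f_2$. Summing over all the progressions, we get
\begin{equation}\label{eq:sum}
\sum Q^{-4/5}\ll\sum_{m^*\text{ powerful}}(m^*)^{-3/5}+\sum_{b=2^j}b^{-2/5}<\infty.
\end{equation}

Let $\mathcal A_y$ be the set of primes $p\equiv227\pmod{864}$ such that $p(p+1)$ is a quadratic non-residue modulo every prime $r$ with $5\leq r\leq y$. Since $p(p+1)=p^2(1+p^{-1})$, exactly half of the reduced classes modulo $r$ are allowed. So $\mathcal A_y$ has a density $\delta_y>0$ among the primes.

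\begin{claim}\label{cla:miss}
No progression with $Q\leq y$ meets $\mathcal A_y$.
\end{claim}

Let $p\in\mathcal A_y$. Then $p+1=12v$, where $v\equiv19\pmod{72}$ has no prime factor up to $y$. In case (A) it follows that $n-1$ divides $12$. So $(n,m)$ is one of
\[(3,6v+1),\quad(5,3v+1),\quad(7,2v+1),\quad(13,v+1).\]
None of these $m$ is divisible by $8$ or $9$, and $\varphi(n)$ divides $12$. So $m^*=4$ and $n=3$. But then $m$ is odd, a contradiction.

In case (B) we have $B\equiv-p\equiv1\pmod4$. So $f_1\equiv f_2\pmod4$, which gives $4\mid A$ and $A\geq32$. Since $f_1+f_2=2B-A$,
\[\Bigl(\frac{f_2-f_1}2\Bigr)^2=B(B-1)-AB+\frac{A^2}4\equiv p(p+1)\pmod A.\]
But $p(p+1)$ is $12$ modulo $16$ and $6$ modulo $9$. So it is not a square modulo $16$, modulo $9$, or modulo any prime $r$ with $5\leq r\leq y$. As $A\leq y$, this forces $A\mid24$, a contradiction. The claim follows.

The primes of $\mathcal A_y$ in a given class modulo $Q$ have density at most
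\[\frac{288\cdot2^{\omega(Q)}}{\varphi(Q)}\,\delta_y\ll Q^{-4/5}\delta_y,\]
where $\omega(Q)$ counts the prime factors of $Q$ and the implied constant is absolute. To see this, drop the conditions at $2$, $3$ and the primes dividing $Q$; the others are independent of the class modulo $Q$. By \eqref{eq:sum} we can fix $y$ so that these densities, summed over the progressions with $Q>y$, total at most $\delta_y/4$.

By \eqref{eq:sum} and the Brun--Titchmarsh inequality, we can then fix $y'$ so that the progressions with $y'<Q\leq\sqrt x$ contain at most $\delta_yx/(4\log x)$ primes up to $x$. Those with $Q>\sqrt x$ contain $O(x^{9/10})$ integers up to $x$. Only finitely many progressions have $Q\leq y'$. Hence, by Claim \ref{cla:miss}, at least $(\delta_y/2-o(1))x/\log x$ primes of $\mathcal A_y$ up to $x$ lie in no progression. Theorem \ref{thm:prime} applies to each of them.
\end{proof}

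\begin{proposition}\label{pro:upper}
For every $\varepsilon>0$, the number of odd $N\leq x$ such that $N+1$ is a gap is $O_\varepsilon(x/(\log x)^{1-\varepsilon})$.
\end{proposition}

\begin{proof}
Fix $J\geq1$. Let $M_1<\cdots<M_J$ be the numbers $2^j-1$, where $j$ runs through the first $J$ primes. They are pairwise coprime. Put $R=4M_J$, and let $\tau_i$ be the class of $2M_i-1$ in $(\Z/4M_i)^*$. It is $1$ modulo $4$ and $-1$ modulo $M_i$.

Call the $2R+2$ largest distinct prime factors of $N$ {\it reserved} (all of them, if there are fewer). Let $H_i\leq(\Z/4M_i)^*$ be generated by the reduced classes containing at least $R$ unreserved prime factors of $N$.

\begin{claim}\label{cla:divisor}
If $\tau_i\in H_i$ for some $i$, then $N+1$ is not a gap.
\end{claim}

The class $\tau_i$ is a product of fewer than $R$ generating classes, since $|H_i|<R$. So $N$ has a divisor $t$ in this class which is a product of fewer than $R$ distinct unreserved primes. Write $t=2M_if_0-1$; then $f_0$ is odd. Every reserved prime exceeds every prime factor of $t$, so at most $R$ reserved primes divide $t+1$. Hence there are two reserved primes $p_1,p_2>R$ not dividing $t+1$. Proposition \ref{pro:family}, with $b=M_i+1$, $f_1=p_1$ and $f_2=N/(tp_1)$, gives a group of real genus $N+1$. The claim follows.

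Now let $N+1$ be a gap. Let $H$ be the group of reduced classes modulo $4M_1\cdots M_J$ whose reductions lie in $H_i$ for all $i$. The classes which are $1$ modulo $4$ and $\pm1$ modulo each $M_i$ form a group of order $2^J$. By Claim \ref{cla:divisor} it meets $H$ trivially, so $H$ has index at least $2^J$. Moreover, the number $\nu(N)$ of distinct prime factors of $N$ outside $H$ is bounded in terms of $J$.

For each of the finitely many possible $H$, apply \eqref{eq:mean} to $\psi(N)=2^{-J\nu(N)}$. Since $\sum_{p\leq x}\psi(p)/p\leq2^{1-J}\log\log x+O_J(1)$, the number of our $N$ is
\[O_J\bigl(x(\log x)^{-1+2^{1-J}}\bigr).\]
It remains to choose $J$ with $2^{1-J}\leq\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The lower bound follows from Proposition \ref{pro:lower}. The dicyclic groups show that no odd $g\geq9$ is a gap \cite{M2}. So Proposition \ref{pro:upper}, applied with $\varepsilon/2$, gives the upper bound.
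\end{proof}

\section{An example}\label{sec:example}
Theorem \ref{thm:prime} can be applied by hand. Suppose that a multiple $g$ of $12$ has form (B). As in Claim \ref{cla:miss}, $f_2\geq7$ and $A\geq32$. Then $h\geq8$ and $f_1f_2\leq\frac23A$, so $g>235$. Below this bound we only need to list the factorizations $g=(n-1)(m-1)$ with $n$ odd and $3\leq n<m$. In each row below $g-1$ is prime.
\[\begin{array}{c|l}
g&(n,m)\\ \hline
24&(3,13),\ (5,7)\\
72&(3,37),\ (5,19),\ (7,13),\ (9,10)\\
84&(3,43),\ (5,22),\ (7,15)\\
108&(3,55),\ (5,28),\ (7,19)\\
132&(3,67),\ (5,34),\ (7,23)\\
168&(3,85),\ (5,43),\ (7,29),\ (9,22),\ (13,15)\\
192&(3,97),\ (5,49),\ (7,33),\ (9,25),\ (13,17)\\
228&(3,115),\ (5,58),\ (7,39),\ (13,20)
\end{array}\]
Only for $(5,49)$ and $(9,25)$ does $m$ have a powerful divisor greater than $n$, and $7\nmid\varphi(5)$, $5\nmid\varphi(9)$. So all these values of $g$ are gaps.

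By contrast, take $g=936=12\cdot78$, for which $g-1=5\cdot11\cdot17$. The group $G(11,17,4)$ has order $1496$. It is generated by the chain $\alpha(0,0),\beta(0,1),\alpha(1,2),\beta(1,3)$, whose three corners have order $4$. This chain has weight $13/8$ and is minimal by Proposition \ref{pro:family}. Hence the group has real genus $1+1496\cdot\frac58=936$.

\end{document}
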